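\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathrm i}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Steinberg relations and vertical lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, which can be checked by hand, of Mellit's five
identities between Mahler measures and the $L$-value of an elliptic curve
of conductor $14$.
\end{abstract}

\section{Introduction}

\subsection{Steinberg relations}
The Mahler measure of a polynomial defining an elliptic curve can often be
written as a regulator integral on that curve \cite{Den,RV1}. To identify it
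with an $L$-value, one tries to move the integral to a modular curve and
evaluate it there. For conductor $14$ this was done by Mellit \cite{Mel}. He
evaluated one regulator on $X_0(14)$ by an explicit form of Beilinson's
theorem, and reduced the other cases to relations between elliptic
dilogarithms. The hardest relation links two $3$-isogenous curves. It came
from a computer search for parallel lines through $36$ torsion points defined
over the seventh cyclotomic field.

We observe that this link is visible over $\Q$. One of the two curves is
\[
a+b+c=-1,\qquad abc=1,
\]
and the other is its quotient by the cyclic permutations of $a,b,c$. The link
comes from the Steinberg relation for the function $1+b+ab$. The remaining
relations are of the same simple kind, so elliptic dilogarithms are not needed.

The $L$-value enters once, through a change of variable which turns it into an
integral along three vertical lines in the upper half-plane. We use neither
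Beilinson's theorem nor any general formula for regulators of modular units.

\subsection{Boyd's conjectures}
For a Laurent polynomial $P$ let $M(P)$ be the mean of $\log|P(x,y)|$ over
$|x|=|y|=1$. Put
\[
n(l)=M(x^3+y^3+1-lxy),\qquad g(k)=M\bigl((1+x)(1+y)(x+y)-kxy\bigr).
\]
With $q=e^{2\pi\I\tau}$ and $\eta(\tau)=q^{1/24}\prod_{m\ge1}(1-q^m)$, let
\[
f(\tau)=\eta(\tau)\eta(2\tau)\eta(7\tau)\eta(14\tau).
\]
This is the newform attached to the elliptic curves of conductor $14$ \cite{MO}.
The following identities go back to Boyd \cite{Boyd} and were listed in this
form by Rogers \cite{Rog}.

\begin{thm}[Mellit]\label{main}
Let $L=L(f,2)$. Then
\begin{gather*}
n(-1)=\frac{7}{\pi^2}L,\qquad n(5)=\frac{49}{2\pi^2}L,\\
g(1)=\frac{7}{2\pi^2}L,\qquad g(7)=\frac{21}{\pi^2}L,\qquad
g(-8)=\frac{35}{\pi^2}L.
\end{gather*}
\end{thm}

\subsection{The regulator}
All curves, maps and rational functions below are defined over $\R$. For
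nonzero functions $u,v$ on a smooth projective curve we write $\{u,v\}$ for the
closed $1$-form
\[
\{u,v\}=\log|u|\,d\arg v-\log|v|\,d\arg u .
\]
It is antisymmetric and bimultiplicative, and $\{-1,v\}=0$. Complex conjugation
changes its sign. We have $\{u,1-u\}=dD(u)$, where the Bloch--Wigner function
$D$ is continuous on $\PP^1(\C)$ and zero on $\PP^1(\R)$ (see \cite{Zag}).

Write $\omega\equiv\omega'$ if $\omega-\omega'$ is a linear combination of forms
$\{u,1-u\}$. Thus we have the Steinberg relations $\{u,1\pm u\}\equiv0$.
\emph{Equivalent forms have the same integral along any path with real
endpoints.}

Call a form \emph{regular} if it has a continuous primitive near every point,
including the zeros and poles of the functions involved. A regular form can be
integrated along any path. The form $\{u,v\}$ has such a primitive near any
point where $v=-1$, because there
\begin{equation}\label{local}
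\{u,v\}=d\bigl(\log|u|\arg(-v)\bigr)-\Im\Bigl(\log(-v)\frac{du}{u}\Bigr),
\end{equation}
and $\log(-v)\,du/u$ is holomorphic.

By an \emph{arc} we mean a path whose endpoints are real and whose other points
are not. The next lemma saves us from computing homology classes.

\begin{lem}\label{arcs}
Let $\omega=\{u,v\}$ be a regular form on an elliptic curve over $\R$. Its
integral along any path in the real locus is zero, and there is a number
$r(\omega)\ge0$ such that its integral along any arc is $0$ or $\pm r(\omega)$.
\end{lem}

\begin{proof}
Write the curve as $\C/\Lambda$, compatibly with conjugation. The real locus
lifts to a family of equally spaced horizontal lines, and $\omega$ has a
continuous primitive $F$ on $\C$. The reflection $\sigma$ in any of these lines
lifts the conjugation, so $F+F\circ\sigma$ is constant. Hence $F$ is constant
on each line, and these constants form an arithmetic progression. An arc lifts
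to a path from one of the lines to itself or to a neighbouring line.
\end{proof}

\subsection{Remarks}
From \cite{Mel} we keep the plan of evaluating $g(7)$ by eta quotients on
$X_0(14)$ and reaching the other measures through isogenies of degrees $2$
and $3$. The symbol in \eqref{S3} below is also the one used there. Proving
identities between Mahler measures by relations among symbols goes back to
Rodriguez Villegas \cite{RV2}. Relation \eqref{S4} is the counterpart for
differential forms of a functional equation of Lal\'in and Rogers \cite{LR}.

The change of variable in Section~\ref{sec:RZ} is due to Rogers and Zudilin
\cite{RZ}. It underlies the Mellit--Brunault formula proved in \cite{Zud} and
Brunault's extension of it to Siegel units \cite{Bru}. From the latter Brunault
deduced a second proof of the identity for $n(-1)$. This can replace the
computer search in \cite{Mel}, at the price of a second general regulator
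formula. We need only one instance of the change of variable, and we carry it
out in full. The $q$-series identities \eqref{modeq} and \eqref{lambert} are
classical (see \cite[Chapter~19]{Ber}); their short proofs are included.

\section{Two families of elliptic curves}

\subsection{Coordinates}
For $k\in\{1,7,-8\}$ and $l\in\{-1,5\}$ consider the smooth projective cubics
given by
\[
C_k:\ (X+Y)(Y+Z)(Z+X)=kXYZ,\qquad N_l:\ a+b+c=l,\quad abc=1 .
\]
On $C_k$ put $x=X/Z$, $y=Y/Z$, $s=1+x+y$, and
\[
a=\frac{1+y}{x},\qquad b=\frac{1+x}{y},\qquad c=x+y .
\]
These functions satisfy
\begin{equation}\label{model}
a+b+c=k-2,\qquad abc=k .
\end{equation}
Conversely, \eqref{model} implies $\frac1{1+a}+\frac1{1+b}+\frac1{1+c}=1$, and
these three fractions recover $(X:Y:Z)$. So \eqref{model} is another model of
$C_k$. In particular $C_1=N_{-1}$.

The functions
\[
a'=\frac{(1+y)^2}{y},\qquad b'=\frac{(1+x)^2}{x},\qquad c'=\frac{(x+y)^2}{xy}
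\]
have sum $k+4$ and product $k^2$. If $\lambda$ is the real cube root of $k$,
then for $k=1,-8$ we get an isomorphism $\varphi$ and a map $\psi$:
\[
\varphi=\frac{(a,b,c)}{\lambda}:C_k\to N_{(k-2)/\lambda},\qquad
\psi=\frac{(a',b',c')}{\lambda^2}:C_k\to N_{(k+4)/\lambda^2}.
\]

The forms we study are
\[
\xi=\{x,y\}=\{x/y,y\}\ \text{ on }C_k,\qquad
\nu=\{a,b\}=\{b,c\}=\{c,a\}\ \text{ on }N_l .
\]
At each of the six points of $C_k$ with $XYZ=0$, one of $x$, $y$, $x/y$ equals
$-1$. At each of the three points at infinity of $N_l$, one of $a/b$, $b/c$,
$c/a$ equals $-1$. By \eqref{local} both forms are regular. We write $\xi_k$
and $\nu_l$ when the curve has to be specified.

\subsection{The Mahler measures}

\begin{prop}\label{jensen}
We have $r(\nu_l)=\pi n(l)$ for $l=-1,5$, $r(\xi_k)=2\pi g(k)$ for $k=1,7$, and
$r(\xi_{-8})=\pi g(-8)$. Each of these numbers is positive and is the integral
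along some arc.
\end{prop}

\begin{proof}
\emph{The case $n$.} The substitution $a=x^2/y$, $b=y^2/x$ gives
\[
n(l)=M\bigl(a+b+1/(ab)-l\bigr)=M\bigl(b^2+(a-l)b+1/a\bigr).
\]
For $a=e^{\I\theta}$ the product of the two roots $b$ has modulus $1$. If they
lie on the unit circle, then $a,b,c$ are the roots of
\[
t^3-lt^2+lt-1=(t-1)\bigl(t^2-(l-1)t+1\bigr).
\]
This is impossible for $l=5$ and forces $a=\pm1$ for $l=-1$. So for
$0<\theta<\pi$ exactly one root has $|b|>1$. For $\theta=0,\pi$ both roots are
real. Hence the large root describes an arc, on which $\nu=-\log|b|\,d\theta$.
Jensen's formula gives $\pi n(l)=\int_0^\pi\log|b|\,d\theta>0$.

\emph{The case $g$.} Put $x=e^{\I\theta}$, $y=e^{\I\theta/2}t$ and
$\kappa=2\cos(\theta/2)$, where $|\theta|<\pi$. The equation of $C_k$ becomes
\[
t+1/t=k/\kappa-\kappa,\qquad 0<\kappa\le2 .
\]
Since $M(1+x)=0$, Jensen's formula gives
$2\pi g(k)=\int_{-\pi}^{\pi}\log|y|\,d\theta$, where we take a root with
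$|t|\ge1$. As $\theta\to\pm\pi$ this root tends to the real point $(0:1:0)$.

For $k=-8$ we have $k/\kappa-\kappa\le-6$, so $t<-1$. The range
$0\le\theta\le\pi$ gives an arc $\delta_{-8}$, which carries half of the
integral.

For $k=1,7$ the quantity $k/\kappa-\kappa$ decreases from $+\infty$ to
$k/2-2\in(-2,2)$. So there is $\theta_0\in(0,\pi)$ such that $t>1$ for
$|\theta|>\theta_0$ and $|t|=1$ for $|\theta|\le\theta_0$. In the latter range
choose $\Im t\ge0$. Then $y$ is not real at $\theta=0$, so the whole range
$-\pi\le\theta\le\pi$ gives an arc $\delta_k$.

In each case $\xi=-\log|y|\,d\theta$ on $\delta_k$, and the integral is not zero.
\end{proof}

\subsection{Relations between symbols}

\begin{prop}\label{symbols}
On $C_k$ we have (with $k=1,-8$ in the last line)
\begin{align}
\{s,b/a\}&\equiv-\xi+\{k,x/y\},\label{S1}\\
\{x/y,b/a\}&\equiv\{k,s\},\label{S2}\\
\{b^2c,1-bc\}&\equiv\xi,\label{S3}\\
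\psi^*\nu&\equiv4\varphi^*\nu-3\xi.\label{S4}
\end{align}
\end{prop}

\begin{proof}
Since $1+a=s/x$, $1+b=s/y$ and $1+c=s$, we have
\[
\{s,a\}\equiv\{x,a\},\qquad\{s,b\}\equiv\{y,b\},\qquad\{s,c\}\equiv0 .
\]
Since $a=(1+y)/x$, $b=(1+x)/y$ and $c=y(1+x/y)$, we have
\[
\{y,a\}\equiv-\{x,b\}\equiv\{x/y,c\}\equiv\xi .
\]
Together with $abc=k$ these six relations give
\begin{gather*}
\xi\equiv\{x/y,k\}-\{x/y,ab\}\equiv\{x/y,k\}+\{s,b/a\}+2\xi,\\
\{x/y,b/a\}\equiv-\{x,a\}-\{y,b\}\equiv-\{s,ab\}\equiv\{k,s\},
\end{gather*}
which are \eqref{S1} and \eqref{S2}. Next, $1-bc=-x(1+b)$, so
\[
\{b^2c,1-bc\}\equiv\{b,1-bc\}\equiv\{b,x\}\equiv\xi .
\]
Finally, $3\nu=\{a/c,b/c\}$ on $N_l$, while $a'/c'=x^3(a/c)^2$ and
$b'/c'=y^3(b/c)^2$. Therefore
\[
3\psi^*\nu=12\varphi^*\nu+9\xi+6\bigl(\{x,b\}-\{y,a\}-\{x/y,c\}\bigr)
\equiv12\varphi^*\nu-9\xi .\qedhere
\]
\end{proof}

\section{The $L$-value}\label{sec:L}

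In this section we prove that $g(7)=21L/\pi^2$.

\subsection{Eta quotients}
We use the standard description of eta quotients
\cite[Theorems~1.64 and~1.65]{Ono}. Let $r_d$, $d\mid14$, be integers such that
$\sum r_d=0$ and $\prod d^{r_d}$ is a square. If the four numbers
\[
o_e=\frac{14}{24}\sum_{d\mid14}\frac{\gcd(d,e)^2}{de}\,r_d\qquad(e\mid14)
\]
are integers, then $\prod\eta(d\tau)^{r_d}$ is a function on $X_0(14)$ with
divisor $\sum o_e[1/e]$. Here the cusps $1/14$ and $1/1$ are $\infty$ and $0$.

Put $h(\tau)=\eta(2\tau)/\eta(\tau)=q^{1/24}\prod_{m\ge1}(1+q^m)$. We obtain
three functions on $X_0(14)$:
\begin{align*}
W&=h(\tau)^3h(7\tau)^3,&(W)&=[\infty]-[1/7]+[1/2]-[0],\\
V&=h(7\tau)^4/h(\tau)^4,&(V)&=[\infty]-[1/7]-[1/2]+[0],\\
U&=\frac{\eta(\tau)^8\eta(14\tau)^4}{\eta(2\tau)^4\eta(7\tau)^8},&
(U)&=3[0]-3[1/7].
\end{align*}
They satisfy
\begin{equation}\label{modeq}
V+1/V=8W+1/W+7 .
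\end{equation}
Indeed, both sides are $q^{-1}+4+11q+20q^2+57q^3+O(q^4)$. Their difference thus
has a zero of order at least $4$ and at most three poles, all simple, so it
vanishes.

Define $x,y$ by $x/y=V$ and $s=1+x+y=-8W$. Then \eqref{modeq} gives
$1+1/x+1/y=-1/W$. Hence $(1+x+y)(1+1/x+1/y)=8$, which is the equation of $C_7$.
On $C_7$ the function $s$ has two poles, $(1:0:0)$ and $(0:1:0)$, both simple.
Since $W$ also has degree $2$, the map $X_0(14)\to C_7$ is an isomorphism.
Looking at $x/y=V$, we see that these poles are the cusps $1/7$ and $0$
respectively. The cusp $\infty$ is the point $(0:-1:1)$. As $V$ and $W$ have
real Fourier coefficients, complex conjugation on $C_7$ is
$\tau\mapsto-\bar\tau$.

The lines $X=0$ and $X+Z=0$ cut out on $C_7$ the divisors
\[
(0:1:0)+(0:0:1)+(0:1:-1)\quad\text{and}\quad2(0:1:0)+(1:0:-1).
\]
By the symmetry in $X$ and $Y$, the function $b/a=X(X+Z)/(Y(Y+Z))$ has divisor
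$3(0:1:0)-3(1:0:0)$. So $U$ is a constant multiple of $b/a$. Put
\[
H=2^{12}h(7\tau)^{24}=(8W)^4V^3=s^4(x/y)^3 .
\]
From \eqref{S1} and \eqref{S2} we get
\begin{equation}\label{HU}
\{H,U\}\equiv-4\xi+\alpha\,d\arg V+\beta\,d\arg W
\end{equation}
with real constants $\alpha,\beta$, whose values will not matter.

\subsection{Three vertical lines}\label{sec:RZ}
For $j\in\{1,2,4\}$ let $\gamma_j$ be the path $\tau=j/7+\I t$, $0<t<\infty$.
All sums over $j$ run through these three values.

\begin{prop}\label{RZprop}
We have $\sum_j\int_{\gamma_j}d\arg V=\sum_j\int_{\gamma_j}d\arg W=0$ and
\[
L=-\frac{\pi}{168}\sum_j\int_{\gamma_j}\{H,U\}.
\]
\end{prop}

\begin{proof}
Let $\chi=\left(\frac{\cdot}{7}\right)$ and
$\Theta(t)=\sum_j\arg\eta(j/7+\I t)$, with continuous branches. We have
$\log\eta(\tau)=\pi\I\tau/12-\sum_{n,n'\ge1}q^{nn'}/n$ and the Gauss sum
$\sum_j\sin(2\pi jm/7)=\frac{\sqrt7}{2}\chi(m)$. Hence
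\begin{equation}\label{theta}
\Theta'(t)=\pi\sqrt7\sum_{n,n'\ge1}\chi(nn')\,n'e^{-2\pi nn't}.
\end{equation}
This decays exponentially as $t\to\infty$. It also decays exponentially in
$1/t$ as $t\to0$. To see this, take a matrix in $SL_2(\Z)$ with lower row
$(7,-j)$. It sends $j/7+\I t$ to $j'/7+\I/(49t)$ for some integer $j'$, and the
automorphy factor of $\eta$, a constant times $\sqrt{7\I t}$, has constant
argument.

On $\gamma_j$ the arguments of $\eta(7\tau)$ and $\eta(14\tau)$ are constant,
and $H=2^{12}h(7\I t)^{24}>0$. Doubling permutes $1,2,4$ modulo $7$, so the sum
of $d\arg\eta(2\tau)$ over the three lines is $d\Theta(2t)$. Therefore the sums
of $d\arg V$ and of $d\arg W$ are multiples of $d\Theta(2t)-d\Theta(t)$, whose
integral is zero. Moreover
\begin{equation}\label{HUsum}
\sum_j\int_{\gamma_j}\{H,U\}
=8\int_0^\infty\log H(\I t)\,\bigl(\Theta'(t)-\Theta'(2t)\bigr)\,dt .
\end{equation}

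Now put $A(\tau)=\eta(2\tau)^2\eta(14\tau)^2/(\eta(\tau)\eta(7\tau))$. We claim
that
\begin{equation}\label{lambert}
A(\tau)=\sum_{\substack{m,n\ge1\\ n\text{ odd}}}\chi(n)q^{mn}
=\sum_{\substack{m',n'\ge1\\ m'\text{ odd}}}\chi(n')q^{m'n'} .
\end{equation}
By Gauss's identity $\eta(2\tau)^2/\eta(\tau)=\sum_{m>0\text{ odd}}q^{m^2/8}$,
the coefficient of $q^N$ in $A$ is a quarter of the number of elements
$(m+m'\sqrt{-7})/2$ of norm $2N$ with $m,m'$ odd. The ring of integers of
$\Q(\sqrt{-7})$ is principal with units $\pm1$, and $2=\varpi\bar\varpi$ splits
in it. The elements with $m,m'$ odd are those divisible by exactly one of
$\varpi,\bar\varpi$. So the coefficient counts the ideals of norm $N$ prime to
$\bar\varpi$, and the associated Dirichlet series is
$(1-2^{-z})\zeta(z)L(\chi,z)$. Since $\chi(2)=1$, the Euler factor at $2$ can be
removed from either $L(\chi,z)$ or $\zeta(z)$. This gives \eqref{lambert}.

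The formula $\eta(\I/t)=\sqrt t\,\eta(\I t)$ gives
$tf(\I t)=\frac{2}{\sqrt7}A(\I t)A(\I/(14t))$. Hence
\[
L=4\pi^2\int_0^\infty tf(\I t)\,dt
=\frac{8\pi^2}{\sqrt7}\sum_{\substack{m,n,m',n'\ge1\\ n,\,m'\text{ odd}}}
\chi(nn')\int_0^\infty e^{-2\pi(mnt+m'n'/(14t))}\,dt .
\]
The sum and integral converge absolutely, because $\sum e^{-2\pi mnt}$ is
$O(t^{-2})$ at $0$ and exponentially small at $\infty$. In each term replace
$t$ by $n't/m$. With $Q=e^{-2\pi/(14t)}$ we get
\[
L=\frac{8\pi^2}{\sqrt7}\int_0^\infty
\Bigl(\sum_{\substack{n,n'\ge1\\ n\text{ odd}}}\chi(nn')\,n'e^{-2\pi nn't}\Bigr)
\Bigl(\sum_{\substack{m,m'\ge1\\ m'\text{ odd}}}\frac{Q^{mm'}}{m}\Bigr)dt .
\]
By \eqref{theta} the first factor is $(\Theta'(t)-\Theta'(2t))/(\pi\sqrt7)$.
Since $h(\I/(14t))=1/(\sqrt2\,h(7\I t))$, the second factor is
\[
\log\prod_{m\ge1}(1+Q^m)=\log h\Bigl(\frac{\I}{14t}\Bigr)+\frac{\pi}{168t}
=-\frac1{24}\log H(\I t)+\frac{\pi}{168t}.
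\]
The term $\pi/(168t)$ contributes nothing, because the integrals
$\int_0^\infty\Theta'(t)\,dt/t$ and $\int_0^\infty\Theta'(2t)\,dt/t$ converge
and are equal. Comparing with \eqref{HUsum} finishes the proof.
\end{proof}

\subsection{The value of $g(7)$}
Each $\gamma_j$ joins the real points $1/7$ and $\infty$ of $X_0(14)$. So
\eqref{HU} and Proposition~\ref{RZprop} give
\begin{equation}\label{three}
L=\frac{\pi}{42}\sum_j\int_{\gamma_j}\xi .
\end{equation}

\emph{The lines $\gamma_1$ and $\gamma_4$ contribute zero.} The lines
$\Re\tau=0$ and $\Re\tau=1/2$ map into the real locus. So does the semicircle
$|m\tau-n|=1$ whenever $14\mid m$ and $m\mid n^2-1$, because on it
\[
\begin{pmatrix}-n&(n^2-1)/m\\ m&-n\end{pmatrix}\in\Gamma_0(14)
\]
sends $\tau$ to $-\bar\tau$. For $(m,n)=(14,1)$ this semicircle joins $1/7$ to
$0$, and for $(m,n)=(28,15)$ it joins $4/7$ to $1/2$. The integral of the
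regular form $\xi$ between two cusps does not depend on the path in the upper
half-plane. Hence $\gamma_1$ and $\gamma_4$ can be replaced by paths in the
real locus.

\emph{The line $\gamma_2$ is an arc.} Suppose that a matrix in $\Gamma_0(14)$
with lower row $(m,n)$ sends $\tau=2/7+\I t$ to $-\bar\tau$. Then $m\ne0$, since
$4/7\notin\Z$. Comparing imaginary parts gives $|m\tau+n|=1$, so
$|2m/7+n|<1$. But $2m/7+n$ is an odd integer, a contradiction.

We have $L>0$, because $f(\I t)>0$. So \eqref{three}, Lemma~\ref{arcs} and
Proposition~\ref{jensen} give
\begin{equation}\label{g7}
L=\frac{\pi}{42}\,r(\xi_7)=\frac{\pi^2}{21}\,g(7).
\end{equation}

\section{The remaining measures}

On $C_1=N_{-1}$ we have $s=1+c=-a(1+b/a)$. Hence
\begin{equation}\label{cyc}
\{1+c,b/a\}\equiv\{a,b/a\}=\nu,
\end{equation}
and likewise after cyclic permutations of $a,b,c$. By \eqref{S1} this means
$\nu\equiv-\xi$. Integrating along $\delta_1$ we get $r(\nu_{-1})=r(\xi_1)$,
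that is,
\begin{equation}\label{nm1}
n(-1)=2g(1).
\end{equation}

\subsection{The isogeny of degree $3$}
We stay on $N_{-1}$ and put
\begin{gather*}
\ell=1+b+ab,\qquad\tilde\ell=1+a+ab,\qquad p=\ell^3c/b,\qquad
\tilde p=\tilde\ell^{\,3}c/a,\\
e=ab+bc+ca,\qquad T=e+2 .
\end{gather*}
Expanding, and using $abc=1$ and $a+b+c=-1$, we find
\[
p=a^2b+b^2c+c^2a+3e+3,\qquad\tilde p=ab^2+bc^2+ca^2+3e+3,\qquad
c\,\ell\tilde\ell=T .
\]
The six cubic terms add up to $(a+b+c)e-3abc=-e-3$. So $p+\tilde p=5T-7$ and
$p\tilde p=T^3$. Thus
\[
\rho=\Bigl(\frac7T,\ \frac pT,\ \frac{\tilde p}T\Bigr)
\]
maps $N_{-1}$ to the model \eqref{model} of $C_7$. We have $\rho^*(b^2c)=p$,
$\rho^*(bc)=T$ and $1-T=-(1+a)(1+b)(1+c)$. Hence \eqref{S3} gives
\[
\rho^*\xi_7\equiv\{p,1+a\}+\{p,1+b\}+\{p,1+c\}.
\]

Now comes the main step. Since $1-\ell=-b(1+a)$, we have
$\{\ell,1+a\}\equiv-\{\ell,b\}$. Also $\{c/b,1+a\}\equiv-\nu$ by \eqref{cyc},
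and $\{c/b,b\}=-\nu$. Therefore
\[
\{p,1+a\}=3\{\ell,1+a\}+\{c/b,1+a\}\equiv-3\{\ell,b\}-\nu=-\{p,b\}-2\nu .
\]
Both $p$ and $\nu$ are invariant under cyclic permutations of $a,b,c$. Adding
the three cyclic versions of this relation, we obtain
\begin{equation}\label{six}
\rho^*\xi_7\equiv-\{p,abc\}-6\nu=-6\nu .
\end{equation}

The map $\rho$ sends arcs to arcs. Indeed, the points at infinity of $N_{-1}$
are real. If a finite point has a real image, then $T$, $p$ and $\tilde p$ are
real there. The polynomial $t^3+t^2+et-1$ then has real coefficients and
discriminant $(p-\tilde p)^2\ge0$, so its roots $a,b,c$ are real. Integrating
\eqref{six} along the arc of Proposition~\ref{jensen} gives
$r(\xi_7)=6r(\nu_{-1})$. By \eqref{nm1} this says
\begin{equation}\label{g1}
g(7)=3n(-1)=6g(1).
\end{equation}

\subsection{The isogenies of degree $2$}
At a point of $\delta_k$ with $0<|\theta|<\pi$ and $|y|>1$, the number $t$ is
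real. So $y$ is not real, and neither is $a'=y+2+1/y$. Hence the image of such
a point under $\psi$ is not real.

\emph{The case $k=1$.} Here $\psi$ maps $C_1$ to $N_5$, and \eqref{S4} becomes
$\psi^*\nu_5\equiv-7\xi_1$. On the part $|\theta|\le\theta_0$ of $\delta_1$ we
have $|x|=|y|=1$, so $a',b',c'$ are real and this part contributes nothing to
the integral of $\psi^*\nu_5$. The two outer parts map to arcs. Each is the
conjugate of the other, traversed backwards, so they contribute equally. The
total is not zero, and therefore $2r(\nu_5)=7r(\xi_1)$. That is,
\begin{equation}\label{n5}
n(5)=7g(1).
\end{equation}

\emph{The case $k=-8$.} Here $\varphi$ maps $C_{-8}$ to $N_5$ and $\psi$ maps it
to $N_{-1}$. Both send $\delta_{-8}$ to an arc, so \eqref{S4} gives
\[
3g(-8)=4\varepsilon\,n(5)+\varepsilon'\,n(-1),\qquad
\varepsilon,\varepsilon'\in\{0,\pm1\}.
\]
Two crude bounds determine the signs. First, $n(5)\le\log5$. This follows by
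expanding $\log\bigl(1-(a+b+1/(ab))/5\bigr)$ in a power series, since all powers
of $a+b+1/(ab)$ have nonnegative constant term. Second, $g(-8)$ is the mean of
$\log(7+|s|^2)$ over the torus, where $s=1+x+y$. The function $|s|^2$ takes
values in $[0,9]$ and has mean $3$. Concavity of the logarithm gives
$g(-8)\ge\frac23\log7+\frac13\log16$. Hence
\[
3g(-8)\ge\log784>\log625\ge4n(5).
\]
Since $0<n(-1)<n(5)$, this forces $\varepsilon=\varepsilon'=1$. By \eqref{nm1}
and \eqref{n5} we conclude that
\begin{equation}\label{gm8}
g(-8)=10g(1).
\end{equation}

By \eqref{g7} and \eqref{g1} we have $g(7)=21L/\pi^2$ and $g(1)=7L/(2\pi^2)$.
The other three identities of Theorem~\ref{main} now follow from \eqref{nm1},
\eqref{n5} and \eqref{gm8}.\qed

\begin{thebibliography}{99}

\bibitem{Ber} B.~C.~Berndt, \emph{Ramanujan's Notebooks, Part III}, Springer,
1991.

\bibitem{Boyd} D.~W.~Boyd, Mahler's measure and special values of
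$L$-functions, \emph{Experiment. Math.} \textbf{7} (1998), 37--82.

\bibitem{Bru} F.~Brunault, Regulators of Siegel units and applications,
\emph{J. Number Theory} \textbf{163} (2016); arXiv:1504.08127.

\bibitem{Den} C.~Deninger, Deligne periods of mixed motives, $K$-theory and the
entropy of certain $\Z^n$-actions, \emph{J. Amer. Math. Soc.} \textbf{10}
(1997), 259--281.

\bibitem{LR} M.~N.~Lal\'in and M.~D.~Rogers, Functional equations for Mahler
measures of genus-one curves, \emph{Algebra Number Theory} \textbf{1} (2007),
87--117.

\bibitem{MO} Y.~Martin and K.~Ono, Eta-quotients and elliptic curves,
\emph{Proc. Amer. Math. Soc.} \textbf{125} (1997), 3169--3176.

\bibitem{Mel} A.~Mellit, Elliptic dilogarithms and parallel lines,
\emph{J. Number Theory} \textbf{204} (2019); arXiv:1207.4722.

\bibitem{Ono} K.~Ono, \emph{The Web of Modularity}, CBMS Regional Conference
Series in Mathematics 102, Amer. Math. Soc., 2004.

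\bibitem{RV1} F.~Rodriguez Villegas, Modular Mahler measures I, in
\emph{Topics in Number Theory}, Kluwer, 1999, 17--48.

\bibitem{RV2} F.~Rodriguez Villegas, Identities between Mahler measures, in
\emph{Number Theory for the Millennium III}, A~K~Peters, 2002;
arXiv:math/0612670.

\bibitem{Rog} M.~Rogers, Hypergeometric formulas for lattice sums and Mahler
measures, arXiv:0806.3590.

\bibitem{RZ} M.~Rogers and W.~Zudilin, From $L$-series of elliptic curves to
Mahler measures, \emph{Compositio Math.} \textbf{148} (2012), 385--414.

\bibitem{Zag} D.~Zagier, The dilogarithm function, in \emph{Frontiers in Number
Theory, Physics, and Geometry II}, Springer, 2007, 3--65.

\bibitem{Zud} W.~Zudilin, Regulator of modular units and Mahler measures,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{156} (2014); arXiv:1304.3869.

\end{thebibliography}

\end{document}
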